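# Which sets are Ricci blow-up sets of Loewner–Nirenberg metrics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a compact subset of a closed $n$-manifold. Exhaust its complement by smooth domains, each carrying its complete conformal metric of scalar curvature $-n(n-1)$. For certain $\Gamma$, Han, Shen and Wang studied the set where the Ricci curvatures blow up. We allow arbitrary $\Gamma$ and determine exactly which sets occur, whenever $\Gamma$ has positive Bessel capacity, or the Yamabe invariant is nonpositive, or the conformal structure is real analytic. This includes the round sphere. In the remaining case we give a sharp lower bound for blow-up sets and determine all the connected ones.

## 1. Introduction

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\ge3$ with Yamabe invariant $\lambda$. Put
$$\alpha=\frac{n-2}{2},\qquad q=\frac{n+2}{n-2}=1+\frac2\alpha,\qquad q'=\frac{q}{q-1}=\frac{n+2}4 .$$
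Let $\Gamma\subsetneq M$ be a nonempty compact set such that $D=M\setminus\Gamma$ is connected. An *exhaustion* is an increasing sequence of smooth connected domains $\Omega_i$ with union $D$.

Each $\Omega_i$ has a unique complete conformal metric $g_i=u_i^{2/\alpha}g$ of scalar curvature $-n(n-1)$ [LN, AM]. The *blow-up set* $\mathcal B$ of the exhaustion is the closed set of points of $M$ having no neighbourhood $U$ with
$$\sup_i\ \sup_{U\cap\Omega_i}|\mathrm{Ric}_{g_i}|_{g_i}<\infty .$$
We say that $B$ *is a blow-up set* if $B=\mathcal B$ for some exhaustion of $D$.

### Previous results

The blow-up phenomenon was found by Han and Shen [HS]. The best results on $\mathcal B$ that I know of are due to Han, Shen and Wang [HSW]. They consider three kinds of compact sets:

- $\Gamma_1$ has Hausdorff dimension less than $\alpha$;
- $\Gamma_2$ lies in countably many closed $C^1$ submanifolds of dimension $\alpha$;
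- $\Gamma_3$ is a finite disjoint union of closed smooth submanifolds of dimension greater than $\alpha$, disjoint from $\Gamma_1\cup\Gamma_2$.

For $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ with $\Gamma_3\ne\emptyset$, they prove $\Gamma_1\cup\Gamma_2\subset\mathcal B\subset\Gamma$. For $\Gamma=\Gamma_1\cup\Gamma_2$ they prove the following.

- If $\lambda<0$, then $\mathcal B=\Gamma$. If $\lambda=0$, then $\mathcal B=\Gamma\cup\operatorname{supp}\mathrm{Ric}_{\bar g}$, where $\bar g\in[g]$ is scalar-flat.
- If $\lambda>0$ and $M$ is not conformally the sphere, then $\Gamma\subset\mathcal B$. If $M$ is also locally conformally flat, then $\mathcal B=M$.
- On the sphere, $\mathcal B$ contains all of $\Gamma$ except possibly one isolated point.

They also give several examples on the sphere, but no classification.

### New results

Call $\Gamma$ *null* if it has zero Bessel capacity $C_{2,q'}$ in local charts. Sets of $\sigma$-finite $\mathcal H^\alpha$-measure are null, so $\Gamma_1\cup\Gamma_2$ is null. Null sets have Hausdorff dimension at most $\alpha$ [AH, §5.1].

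Let $\mathcal N(A,\rho)$ be the largest cardinality of a $\rho$-separated subset of $A$. Call $x\in\Gamma$ *thick* if there are $s>\alpha$ and $c,r_0>0$ such that
$$\mathcal N(\Gamma\cap B_R(y),\rho)\ge c\,(R/\rho)^s\quad\text{for all } y\in\Gamma\cap B_{r_0}(x),\ 0<\rho<R<r_0. \tag{1.1}$$
The points of $\Gamma$ that are not thick form a closed set $\Gamma_*\subset\partial\Gamma$, where $\partial\Gamma$ is the topological boundary in $M$. By compactness, $\Gamma_*=\emptyset$ exactly when the lower (Assouad) dimension $\dim_L\Gamma$ exceeds $\alpha$; see [Fr] for this notion. If $\Gamma$ is null, then $\Gamma_*=\Gamma$ by Lemma 3.1.

**Theorem A.** *Suppose that $\lambda<0$ or that $\Gamma$ is not null. Then the blow-up sets are exactly the closed sets $B$ with $\Gamma_*\subset B\subset\partial\Gamma$.*

For example, if $n\ge4$, the tip of a solid cusp $\{|x'|\le x_n^2,\ 0\le x_n\le1\}$ lies in every blow-up set. In the setting of [HSW], $\mathcal B\cap\Gamma_3$ can be any closed subset of $\Gamma_3$.

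When $\lambda>0$, let $G$ be the Green operator of the conformal Laplacian, and let $P(\Gamma)$ be the set of probability measures on $\Gamma$. For $\mu\in P(\Gamma)$, the metric $g_\mu=(G\mu)^{2/\alpha}g$ is scalar-flat on $D$. Put
$$\Sigma_\mu=\operatorname{supp}\mu\ \cup\ \overline{\{x\in D:\mathrm{Ric}_{g_\mu}(x)\ne0\}} .$$
Call $[g]$ *real analytic* if every point has a chart in which some metric conformal to $g$ is real analytic. This includes the locally conformally flat and the conformally Einstein classes.

**Theorem B.** *Suppose that $\Gamma$ is null and $\lambda\ge0$.*

1. *If $\lambda=0$, the only blow-up set is $\Gamma\cup\operatorname{supp}\mathrm{Ric}_{\bar g}$, where $\bar g\in[g]$ is scalar-flat.*
2. *If $M$ is conformally the round sphere, the blow-up sets are exactly*
   - *the closed sets $B\supset\Gamma$ all of whose connected components meet $\Gamma$, and*
   - *the sets $\Gamma\setminus\{p\}$, where $p$ is an isolated point of $\Gamma$.*
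3. *Suppose that $\lambda>0$ and $M$ is not conformally the round sphere.*
   - *(a) Every blow-up set contains $\Gamma\cup\Sigma_\mu$ for some $\mu\in P(\Gamma)$.*
   - *(b) Let $\mu\in P(\Gamma)$, and let $Y$ be a compact set, possibly empty, all of whose components meet $\operatorname{supp}\mu$. Then $\Gamma\cup\Sigma_\mu\cup Y$ is a blow-up set.*
   - *(c) If $[g]$ is real analytic, the only blow-up set is $M$.*

For $\Gamma=\{p\}\subset S^n$, the blow-up sets are therefore the empty set and all continua containing $p$.

In case 3, a closed connected set is a blow-up set if and only if it contains some $\Gamma\cup\Sigma_\mu$. Example 6.4 shows that analyticity cannot be dropped from 3(c). The one question not settled here is the full list of *disconnected* blow-up sets in case 3 for non-analytic $[g]$.

The two theorems immediately give the following.

**Corollary C.** *Some exhaustion of $M\setminus\Gamma$ has uniformly bounded Ricci curvature if and only if either $\dim_L\Gamma>\frac{n-2}2$, or $M$ is conformally the round sphere and $\Gamma$ is a point.*

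Theorem B(1), and Theorem A for null $\Gamma$, extend statements of [HSW] to all null sets. The main new points are the criterion (1.1), the classification on the sphere, Theorem B(3), and the realization of every set listed. As in [HSW], the positive mass theorem is used. It enters only in Lemma 5.1.

## 2. Preliminaries

Write $d=\operatorname{dist}(\cdot,\Gamma)$, let $S_g$ be the scalar curvature, and put
$$L=-\Delta+a,\qquad a=\tfrac{n-2}{4(n-1)}S_g,\qquad F(u)=Lu+c_nu^q,\qquad c_n=\tfrac{n(n-2)}4 .$$
A *solution* is a nonnegative $C^2$ function with $F(u)=0$. We may replace $g$ by any conformal metric. When $\lambda=0$ we take $a=0$, and when $\lambda>0$ we take $a>0$.

**Comparison.** Let $O\subsetneq M$ be open. Suppose $\overline u>0$ and $F(\overline u)\ge0$ in $O$, and $F(\underline u)\le0$ wherever $\underline u>0$. If $\limsup\underline u/\overline u\le1$ at $\partial O$, then $\underline u\le\overline u$. Indeed, at an interior maximum $\tau>1$ of the ratio we would have $L\underline u\ge\tau L\overline u$, and hence $\tau^q\le\tau$.

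**Maximal solutions.** A smooth domain $\Omega$ has a unique positive solution $u_\Omega$ tending to infinity at $\partial\Omega$. It satisfies $u_\Omega\operatorname{dist}(\cdot,\partial\Omega)^\alpha\to1$ at the boundary [LN, AM, ACF].

Every solution in a domain $O\subsetneq M$ obeys the Keller–Osserman bound and the resulting interior estimates
$$|\nabla^ju|\le C\operatorname{dist}(\cdot,\partial O)^{-\alpha-j},\qquad j=0,1,2,\qquad C=C(M,g). \tag{2.1}$$
By comparison, the $u_\Omega$ decrease along any exhaustion of $O$ to the largest solution $u_O$ in $O$. This solution is either positive or identically zero. A sum of solutions is a supersolution, so comparison and exhaustion also give
$$u_{O_1}\le u_{O_1\cap O_2}\le u_{O_1}+u_{O_2}\quad\text{in }O_1\cap O_2. \tag{2.2}$$

**Curvature.** For $u>0$ put $v=u^{-1/\alpha}$. The Schouten tensor of $u^{2/\alpha}g=v^{-2}g$ is
$$A_{v^{-2}g}=A_g+v^{-1}\nabla^2v-\tfrac12v^{-2}|\nabla v|^2g. \tag{2.3}$$
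Its trace-free Ricci tensor, and the norm of that tensor in the new metric, are
$$E(u)=\mathrm{Ric}_g^\circ+(n-2)v^{-1}(\nabla^2v)^\circ,\qquad \kappa(u)=u^{-2/\alpha}|E(u)|_g. \tag{2.4}$$
Here $\circ$ denotes the trace-free part. The tensor $E(u)$ depends smoothly on the 2-jet of $u$, and $E(tu)=E(u)$ for constants $t>0$. Since $g_i$ has fixed scalar curvature, $\mathcal B$ is the set where the functions $\kappa_i=\kappa(u_i)$ are not locally uniformly bounded.

**Potentials.** Let $\Lambda=\max|a|+c_n$ and $\mathcal G=(-\Delta+\Lambda)^{-1}$. The kernel of $\mathcal G$ is comparable to $\operatorname{dist}^{2-n}$, and in particular is bounded below. So for continuous $z$ on $M$,
$$(-\Delta+\Lambda)z\ge0\ \text{ in distributions}\quad\Longrightarrow\quad\int_Mz\le C\min_Mz. \tag{2.5}$$
If $\nu$ is a positive measure on $M\setminus O$ and $h=\mathcal G\nu\in L^q$, then
$$u_O\ge th-c_nt^q\,\mathcal G(h^q)\quad\text{in }O,\text{ for all }t>0. \tag{2.6}$$
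To see this, let $\underline u$ be the right side. It is smooth in $O$ and at most $th$. Where it is positive, $F(\underline u)\le(-\Delta+\Lambda)\underline u+c_n(th)^q=0$. Now compare it with $u_\Omega$ for smooth $\Omega\Subset O$.

The next lemma is essentially due to Baras and Pierre [BaP].

**Lemma 2.1.** *We have $u_D\equiv0$ if and only if $\lambda\ge0$ and $\Gamma$ is null.*

*Proof.* If $\lambda<0$, choose $g$ with $a<0$. Small positive constants are then subsolutions, so $u_D>0$. If $\Gamma$ is not null, it carries a positive measure $\nu\neq0$ with $\mathcal G\nu\in L^q$ [AH, §2.2], and (2.6) with small $t$ gives $u_D\not\equiv0$.

Now let $a\ge0$ and let $\Gamma$ be null. There are smooth $\eta_j:M\to[0,1]$, equal to $1$ near $\Gamma$, with $\|\eta_j\|_{W^{2,q'}}\to0$ [AH, §3.3]. Put $\zeta_j=(1-\eta_j)^{2q'}$. Then
$$c_n\int u_D^q\zeta_j\le\int u_D\Delta\zeta_j\le C\Big(\int u_D^q\zeta_j\Big)^{1/q}\,\big\||\nabla^2\eta_j|+|\nabla\eta_j|^2\big\|_{L^{q'}} .$$
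The last factor tends to zero by the Gagliardo–Nirenberg inequality. Fatou's lemma gives $u_D\equiv0$. ∎

Put $m_i=\min_{\Omega_i}u_i$ and $\varepsilon_i=m_i^{2/\alpha}$. These sequences are nonincreasing.

**Lemma 2.2.** *If $u_D>0$, then $\inf m_i>0$. If $u_D\equiv0$, then $m_i\to0$, and for every compact $Q\subset D$ we have $u_i\le C_Qm_i$ on $Q$ for large $i$.*

*Proof.* Extend $\min(u_i,1)$ by $1$ outside $\Omega_i$. By Kato's inequality it satisfies the hypothesis of (2.5), so $\int_M\min(u_i,1)\le Cm_i$. Since $u_i\ge u_D$, this proves the first assertion.

If $u_D\equiv0$, then $u_i\le1$ near $Q$ for large $i$. The second assertion follows from Harnack's inequality for $\Delta u_i=(a+c_nu_i^{q-1})u_i$. ∎

The next estimate is a quantitative variant of the argument along geodesics in [HS, HSW].

**Lemma 2.3.** *If $x_0\in\Gamma\setminus\mathcal B$, there are $c,r>0$ such that $u_i\ge c\,m_i\,d^{-\alpha}$ on $\Omega_i\cap B_r(x_0)$ for all $i$.*

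*Proof.* The statement is unaffected by a conformal change of $g$. By (2.3) we may therefore assume that $A_g\le0$ near $x_0$. Choose $r$ below a quarter of the convexity radius, and $k>0$, such that $A_g\le0$ on $B_{4r}(x_0)$ and $A_{g_i}\ge-\frac{k^2}2g_i$ on $\Omega_i\cap B_{4r}(x_0)$ for all $i$. There $v_i=u_i^{-1/\alpha}$ satisfies
$$v_i\nabla^2v_i\ge\tfrac12\big(|\nabla v_i|^2-k^2\big)g .$$

Suppose $T=|\nabla v_i(x)|>k$ at some $x\in\Omega_i\cap B_{3r}(x_0)$. Follow the unit speed geodesic $\gamma$ from $x$ in the direction of $\nabla v_i(x)$. The function $v_i\circ\gamma$ is convex as long as its derivative exceeds $k$, so its derivative stays at least $T$. In particular $\gamma$ does not reach $\partial\Omega_i$, where $v_i=0$, up to time $r$. Hence $Tr\le\max v_i=m_i^{-1/\alpha}$.

Thus $v_i$, extended by zero, is Lipschitz on $B_{3r}(x_0)$ with constant $\max(k,m_i^{-1/\alpha}/r)\le Cm_i^{-1/\alpha}$. It vanishes on $\Gamma$, so $v_i\le Cm_i^{-1/\alpha}d$ on $B_r(x_0)$. ∎

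## 3. Thick points

**Lemma 3.1.** *Let $x_0$ be thick. There are $s>\alpha$ and $C_0$ such that, for all $y\in\Gamma$ near $x_0$ and all small $R$, the set $\Gamma\cap\overline B_R(y)$ carries a probability measure $\nu$ with*
$$\nu(B_t(z))\le C_0(t/R)^s\qquad(z\in M,\ t>0). \tag{3.1}$$
*In particular $\dim_H\Gamma>\alpha$.*

*Proof.* Take $s>\alpha$ smaller than the exponent in (1.1). For a fixed small $\theta$, the set $\Gamma\cap B_{R/2}(y)$ contains $N=\lceil\theta^{-s}\rceil$ points that are $4\theta R$-separated. Repeat this in the balls of radius $\theta R$ about these points, and so on.

Generation $k$ consists of $N^k$ balls of radius $\theta^kR$ at mutual distance at least $2\theta^kR$. Give each of them mass $N^{-k}\le\theta^{ks}$. The limit measure satisfies (3.1) with $C_0=\theta^{-s}$. ∎

**Lemma 3.2.** *Let $O\subsetneq M$ be a domain, $x\in O$ and $R=\operatorname{dist}(x,\partial O)$. Suppose $\overline B_{3R}(x)\setminus O$ carries a probability measure $\nu$ satisfying (3.1) with $s>\alpha$. Then*
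$$u_O(x)\ge C^{-1}R^{-\alpha},\qquad \kappa(u_O)(x)\le C,\qquad C=C(M,g,s,C_0).$$

*Proof.* Let $h=\mathcal G\nu$ and $t_j=2^jR$. Then $h(z)\le C\sum_{j\in\mathbb Z}t_j^{2-n}\nu(B_{t_j}(z))$. By Fubini's theorem,
$$\int_M\big(t_j^{2-n}\nu(B_{t_j}(z))\big)^q\,dz\le Ct_j^{-2}\min(1,2^j)^{s(q-1)} .$$
Since $s(q-1)>2$, Minkowski's inequality gives $\int h^q\le CR^{-2}$.

On $B_{R/2}(x)$ we have $h\le CR^{2-n}$. Splitting the integral at this ball gives $\mathcal G(h^q)(x)\le CR^{-n}$. Also $h(x)\ge cR^{2-n}$. So (2.6) with $t=\tau R^\alpha$ yields $u_O(x)\ge(c\tau-C\tau^q)R^{-\alpha}$. Fix $\tau$ small. The curvature bound then follows from (2.1) and (2.4). ∎

Taking $\nu$ to be normalized volume shows that $\kappa(u_\Omega)$ is bounded on each fixed smooth domain $\Omega$. So finitely many terms of an exhaustion never affect $\mathcal B$.

**Proposition 3.3.** *A point $x_0\in\Gamma$ is thick if and only if $u_D\ge c\,d^{-\alpha}$ in $D$ near $x_0$, for some $c>0$.*

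This is an analogue of the Beardon–Pommerenke characterization of uniformly perfect sets by the Poincaré metric [BeP]. It is related to the capacitary estimates in [La, MV] and to Lewis's self-improvement theorem [Le]. We give a direct proof by hole filling.

*Proof.* If $x_0$ is thick, apply Lemmas 3.1 and 3.2.

Conversely, assume the lower bound. Fix $y\in\Gamma$ near $x_0$ and a small $R$. Replace $g$ by $R^{-2}g$ and $u=u_D$ by $R^\alpha u_D$. The constants below do not depend on $y$ or $R$.

Let $z=(u-u_{B_1(y)})_+$ on $B_1(y)\cap D$, and let $z=0$ on the rest of $D$. Then $z$ vanishes near every point of $\partial B_1(y)\cap D$. On $B_1(y)$ we have $d\le1$. So Kato's inequality gives, for small $R$,
$$\Delta z\ge(c_nu^{q-1}-CR^2)\,z\ge c\,d^{-2}z\quad\text{in }D .$$

For $0<\rho\le1$ put $I(\rho)=\int_{\{d>\rho\}}d^{-2}z$. Test the last inequality with a cutoff $\zeta\ge0$ that vanishes near $\{d\le\rho/2\}$, equals $1$ near $\{d\ge\rho\}$, and has $|\Delta\zeta|\le C\rho^{-2}$. This gives
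$$I(\rho)\le C\int_{\{\rho/2<d\le\rho\}}d^{-2}z=C\big(I(\rho/2)-I(\rho)\big). \tag{3.2}$$
Hence $I(\rho/2)\ge2^\gamma I(\rho)$ for a fixed $\gamma>0$.

Put $N(\rho)=\mathcal N(\Gamma\cap B_2(y),\rho)$. Then $\operatorname{vol}(\{d\le\rho\}\cap B_1(y))\le C\rho^nN(\rho)$. Since $z\le Cd^{-\alpha}$ and $n-2-\alpha=\alpha$, (3.2) also gives
$$I(\rho)\le C\rho^\alpha N(\rho). \tag{3.3}$$

By (2.1), $u_{B_1(y)}\le C$ on $B_{1/2}(y)$. So there is a fixed $\delta\in(0,\frac12)$ with $z\ge1$ on $B_\delta(y)\cap D$. There are two cases.

- If $\{d>\sqrt\rho\}$ fills at least half the volume of $B_\delta(y)$, then $I(\sqrt\rho)\ge c$. So $I(\rho)\ge c\rho^{-\gamma/2}$, and (3.3) gives $N(\rho)\ge c\rho^{-\alpha-\gamma/2}$.
- Otherwise $\{d\le\sqrt\rho\}$ fills at least half of $B_\delta(y)$. Then $N(\rho)\ge N(\sqrt\rho)\ge c\rho^{-n/2}=c\rho^{-\alpha-1}$.

Scaling back gives (1.1) with $s=\alpha+\min(1,\gamma/2)$. ∎

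## 4. Proofs of Theorems A and B(1)

**Lemma 4.1.** *There is $\theta>0$ such that for every small $\rho$ there is a compact set $K$ with smooth boundary satisfying $\{d\le\rho/2\}\subset K\subset\{d<\rho\}$ and*
$$\operatorname{vol}(K\cap B_R(z))\ge\theta R^n\qquad(z\in\partial K,\ 0<R\le\rho).$$

*Proof.* We use the following fact. Given $A,\delta>0$, there is $\eta>0$ such that every $f$ on the closed Euclidean unit ball with $\|f\|_{C^{n+1}}\le A$ admits a number $|t|<\delta$ with $|f-t|+|\nabla f|\ge\eta$ everywhere. Indeed, otherwise a sequence of counterexamples with $\eta\to0$ would subconverge in $C^n$ to a function with no regular value in $(-\delta,\delta)$, contradicting Sard's theorem.

Rescale so that $\rho=1$. All bounds below are uniform in $\rho$. Choose a smooth $f_0$ with bounded $C^{n+1}$ norm, equal to $-1$ on $\{d\le\frac12\}$ and to $1$ on $\{d\ge1\}$.

Cover $M$ by balls $B_1(x_k)$ divided into a bounded number $J$ of families, such that the balls $B_2(x_k)$ in each family are disjoint. Let $\chi_k$ be cutoffs with bounded $C^{n+1}$ norms, equal to $1$ near $\overline B_1(x_k)$ and supported in $B_2(x_k)$.

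For $j=1,\dots,J$ set $f_j=f_{j-1}-\sum t_k\chi_k$, with the sum over the $j$-th family. By the fact above, the $t_k$ can be chosen so that
$$\|f_j-f_{j-1}\|_{C^1}<2^{-j-1}\min(1,\eta_1,\dots,\eta_{j-1})$$
and $|f_j|+|\nabla f_j|\ge\eta_j$ on the unit balls of that family, with a uniform $\eta_j>0$.

Then $|f_J-f_0|<\frac12$, the $C^2$ norm of $f_J$ is uniformly bounded, and $|f_J|+|\nabla f_J|\ge\frac12\min_j\eta_j$ on $M$. The set $K=\{f_J\le0\}$ has the required properties. ∎

**Proof of Theorem A.** By Lemma 2.1, $u_D>0$.

*Necessity.* On compact subsets of $D$, the $u_i$ converge smoothly to a positive function. Hence $\mathcal B\subset\overline D\setminus D=\partial\Gamma$. If $x_0\in\Gamma\setminus\mathcal B$, Lemmas 2.2 and 2.3 give $u_D\ge cd^{-\alpha}$ near $x_0$. So $x_0$ is thick by Proposition 3.3. Thus $\Gamma_*\subset\mathcal B$.

*An exhaustion with $\mathcal B=\Gamma_*$.* Take small $\rho_i$ with $\rho_{i+1}\le\rho_i/4$, and the sets $K_i$ of Lemma 4.1. Let $\Omega_i$ be the component of $M\setminus K_i$ containing a fixed point of $D$. This is an exhaustion with $\overline\Omega_i\subset\Omega_{i+1}$.

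Let $x_0$ be thick and let $x\in\Omega_i$ be near $x_0$. Let $z\in\partial\Omega_i$ be a nearest boundary point, at distance $R$.

- If $R\le\rho_i$, let $\nu$ be normalized volume on $K_i\cap B_R(z)$.
- If $R>\rho_i$, choose $y\in\Gamma$ within $\rho_i$ of $z$, and take $\nu$ on $\Gamma\cap\overline B_R(y)$ from Lemma 3.1.

In both cases Lemma 3.2 bounds $\kappa_i(x)$ independently of $i$ and $x$. So $x_0\notin\mathcal B$.

*General $B$.* Let $B\neq\emptyset$ be closed with $\Gamma_*\subset B\subset\partial\Gamma$. After passing to a subsequence of this exhaustion, there are finite sets $X_i\subset\Omega_i\setminus\overline\Omega_{i-1}$ converging to $B$ in Hausdorff distance. Let $\Omega_{i,t}$ be $\Omega_i$ with the closed $t$-balls about the points of $X_i$ removed.

Fix $i$. The compact set $(M\setminus\Omega_i)\cup X_i$ is not null, and its isolated points are not thick. Apply the necessity part to this set, along any decreasing sequence $t\to0$. It shows that, for each $y\in X_i$,
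$$\sup_{\Omega_{i,t}\cap B_{1/i}(y)}\kappa(u_{\Omega_{i,t}})\to\infty\quad\text{as }t\to0 .$$
Choose $t_i<1/i$ so small that all these suprema exceed $i$, and that $\Omega_i'=\Omega_{i,t_i}$ is a smooth domain containing $\Omega_{i-1}$. Then $(\Omega_i')$ is an exhaustion whose blow-up set contains $B$.

If $x_0\in\Gamma\setminus B$, then $x_0$ is thick, and $\Omega_i'$ agrees with $\Omega_i$ in a fixed neighbourhood of $x_0$ for large $i$. The preceding application of Lemma 3.2 is therefore unchanged. So the blow-up set is $B$. ∎

**Proof of Theorem B(1).** We adapt the argument of [HSW]. Here $a=0$ and $u_D\equiv0$.

Extend $z_i=\min(u_i,2m_i)-m_i$ by $m_i$ outside $\Omega_i$. Then $\min z_i=0$ and $\Delta z_i\le c_n(2m_i)^q$ on $M$. Applying (2.5) to $z_i+Cm_i^q$ gives $\int z_i\le Cm_i^q$.

So for large $i$, any fixed ball compactly contained in $D$ has a point where $u_i-m_i\le Cm_i^q$. Also $u_i-m_i\ge0$, and Lemma 2.2 with interior estimates gives $\Delta(u_i-m_i)=O(m_i^q)$ in $C^1_{\rm loc}(D)$. The Harnack and Schauder estimates now yield
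$$u_i/m_i=1+O(\varepsilon_i)\quad\text{in }C^2_{\rm loc}(D).$$
By (2.4), $\kappa_i=(1+o(1))\varepsilon_i^{-1}|\mathrm{Ric}_g|+O(1)$ locally uniformly in $D$. Hence $\mathcal B\cap D=D\cap\operatorname{supp}\mathrm{Ric}_g$.

Finally, $D$ is dense and $u_i/m_i\to1$. So the conclusion of Lemma 2.3 fails at every point of $\Gamma$, and $\Gamma\subset\mathcal B$. ∎

## 5. Positive Yamabe invariant: necessary conditions

From now on $a>0$ and $\Gamma$ is null. Since $\dim_H\Gamma\le\alpha<n-2$, the set $\Gamma$ is polar in the sense of classical potential theory. It is also nowhere dense, and it disconnects no connected open set.

By Lemma 2.2, every subsequence of $u_i/m_i$ has a further subsequence converging in $C^\infty_{\rm loc}(D)$ to some $w\ge1$ with $Lw=0$. As $\Gamma$ is polar, $w$ extends to an $L$-superharmonic function on $M$. So $w$ is a positive multiple of $G\mu$ for some $\mu\in P(\Gamma)$. We call $\mu$ a *limit measure*.

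Along the subsequence, $E(u_i)\to\mathrm{Ric}_{g_\mu}$ and $u_i\to0$. By (2.4),
$$\overline{\{x\in D:\mathrm{Ric}_{g_\mu}(x)\ne0\}}\subset\mathcal B\quad\text{for every limit measure }\mu. \tag{5.1}$$

We use two known results.

**(R) Ricci-flat ends.** A Ricci-flat end that is asymptotically flat of some positive order has harmonic coordinates in which it is asymptotically flat of some order greater than $\alpha$ [Ba, Proposition 3.3]. Its ADM mass is then zero, by the formula for the mass in terms of the Ricci tensor [MT, Theorem 1.1(a)].

**(PMT) The positive mass theorem.** A complete scalar-flat manifold with one end, asymptotically flat of order greater than $\alpha$, has nonnegative mass. The mass vanishes only for Euclidean space. See [SY] for low dimensions, [BHHSZ] for $n\le19$, [BW] for all $n$, and [LP] for the standard reductions and the equality case.

**Lemma 5.1.** *Let $\mu\in P(\Gamma)$ and $p\in\operatorname{supp}\mu$. Suppose $g_\mu$ is Ricci-flat on $U\cap D$ for some neighbourhood $U$ of $p$. Then $M$ is conformally the round sphere and $\mu=\delta_p$.*

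*Proof.* We may take $U$ to be a small convex ball. On $U\cap D$ put $w=G\mu$, $\phi=w^{-1/\alpha}$ and $\sigma=|\nabla\phi|^2/(2\phi)$. By (2.3),
$$\nabla^2\phi=\sigma g-\phi A_g,\qquad\text{and hence}\qquad d\sigma=-A_g(\nabla\phi,\cdot).$$
Thus $(\phi,d\phi,\sigma)$ is parallel for a linear connection that is smooth on all of $U$. This is the tractor connection [BEG].

Transport this section radially from a point $o\in U\cap D$. The result is a smooth, nowhere vanishing section on $U$. It agrees with the given one along every geodesic from $o$ that misses $\Gamma$. Since $\mathcal H^{n-1}(\Gamma)=0$, these geodesics cover a dense set. So $\phi$ and $\sigma$ extend smoothly to $U$.

On the open set where $\phi>0$, the function $w$ agrees almost everywhere with the smooth $L$-harmonic function $\phi^{-\alpha}$. So $\mu=Lw$ vanishes there, and therefore $\phi(p)=0$. Since $\phi\ge0$, also $d\phi(p)=0$. The section is nonzero, so $\sigma(p)>0$. In normal coordinates at $p$,
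$$\phi=\tfrac12\sigma(p)|x|^2+O(|x|^3).$$
Hence $p$ is isolated in $\operatorname{supp}\mu$. Write $\mu=t\delta_p+\mu'$ with $t>0$ and $p\notin\operatorname{supp}\mu'$. The function $b=G\mu'\ge0$ is smooth near $p$.

In the coordinates $X=2x/(\sigma(p)|x|^2)$, the metric $g_\mu=\phi^{-2}g$ is asymptotically flat of order $1$ at $p$. By (R), this end has mass zero.

The metric $\hat g=(tG\delta_p)^{2/\alpha}g$ is complete and scalar-flat on $M\setminus\{p\}$. Near $p$ it equals $(1-h)^{2/\alpha}g_\mu$, where $h=b/w$ is $g_\mu$-harmonic and
$$h=(2/\sigma(p))^\alpha\, b(p)\,|X|^{2-n}+O(|X|^{1-n}),$$
with the corresponding derivative bounds. So $\hat g$ is asymptotically flat of order greater than $\alpha$ in the coordinates given by (R).

This conformal change alters the mass by a positive multiple of the outward flux of $\nabla h$. The flux does not depend on the enclosing hypersurface, so it can be computed in the coordinates $X$. Thus the mass of $\hat g$ is a negative multiple of $b(p)$.

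By (PMT), $b(p)=0$ and $\hat g$ is Euclidean. The first conclusion gives $\mu'=0$. The second implies that $M$ is conformally the round sphere. ∎

**Corollary 5.2.**

1. *If $p\in\Gamma\setminus\mathcal B$, then $M$ is conformally the round sphere, $p$ is isolated in $\Gamma$, and every limit measure equals $\delta_p$.*
2. *If $[g]$ is real analytic, $\mu\in P(\Gamma)$ and $\Sigma_\mu\ne M$, then $M$ is conformally the round sphere and $\mu$ is a Dirac mass.*

*Proof.* (1) Let $\mu$ be a limit measure. Lemma 2.3 gives $G\mu\ge cd^{-\alpha}$ near $p$, so every point of $\Gamma$ near $p$ lies in $\operatorname{supp}\mu$. By (5.1), $g_\mu$ is Ricci-flat in $D$ near $p$. Apply Lemma 5.1.

(2) The metric $g_\mu$ is Ricci-flat on a nonempty open subset of $D$. By elliptic regularity it is analytic in each of the analytic charts. Since $D$ is connected, $g_\mu$ is Ricci-flat on all of $D$. Apply Lemma 5.1 at any point of $\operatorname{supp}\mu$. ∎

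Corollary 5.2 and (5.1) prove **Theorem B(3)(a) and (c)**.

### Necessity in Theorem B(2)

Let $M=S^n$. We may assume $\mathcal B\ne S^n$. By (5.1) and Corollary 5.2(2), every limit measure is a Dirac mass.

Let $y\in\mathcal B\setminus\Gamma$. Pass to a subsequence along which $\kappa_i(y_i)\to\infty$ for some $y_i\to y$, and $u_i/m_i\to w$ with limit measure $\delta_p$. The symbol $\mathcal B$ still refers to the full sequence.

**Claim.** *The points $y$ and $p$ lie in the same component of $\mathcal B\cup\Gamma$.*

The claim gives the result, as follows. If $\Gamma\subset\mathcal B$, it shows that every component of $\mathcal B$ meets $\Gamma$. Suppose instead that $p_0\in\Gamma\setminus\mathcal B$. By Corollary 5.2(1), $p_0$ is the only such point, $p=p_0$, and $p_0$ is isolated in $\mathcal B\cup\Gamma$. So no $y$ as above exists, and $\mathcal B=\Gamma\setminus\{p_0\}$.

*Proof of the claim.* Suppose it is false. Then the compact set $\mathcal B\cup\Gamma$ splits into two disjoint compact sets, one containing $y$ and the other $p$. So there is a smooth domain $V\ni y$ with $p\notin\overline V$ and $\partial V\cap(\mathcal B\cup\Gamma)=\emptyset$.

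Use the flat metric $w^{2/\alpha}g$ on $S^n\setminus\{p\}=\mathbb R^n$ as background, so that $V$ is bounded. Put $\omega_i=u_i/(m_iw)$. Then $\omega_i\to1$ smoothly off $\Gamma$, and
$$\Delta\omega_i=c_n\varepsilon_i\omega_i^q,\qquad \kappa_i=\varepsilon_i^{-1}\omega_i^{-2/\alpha}|E(\omega_i)| .$$
In particular,
$$E(\omega_i)=O(\varepsilon_i)\quad\text{near }\partial V. \tag{5.2}$$

*Step 1: filling the holes.* Let $\tilde\omega_i>0$ solve the same equation in all of $V$, with $\tilde\omega_i=\omega_i$ on $\partial V$. Then $\tilde\omega_i\to1$ in $C^\infty(\overline V)$. By comparison, $z_i=\omega_i-\tilde\omega_i\ge0$ on $V\cap\Omega_i$. Moreover $\Delta z_i=b_iz_i$, where $b_i\ge0$ and $b_i\to0$ in $C^\infty_{\rm loc}(\overline V\setminus\Gamma)$.

Put $t_i=z_i(y)\to0$. Apply Harnack's inequality in the connected set $V\setminus\Gamma$, then the maximum principle in a collar of $\partial V$, then the Schauder estimates. This gives $z_i=O(t_i)$ in $C^3_{\rm loc}(\overline V\setminus\Gamma)$. By (2.4),
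$$E(\omega_i)=E(\tilde\omega_i)-2(\nabla^2z_i)^\circ+o(t_i)\quad\text{locally uniformly in }\overline V\setminus\Gamma. \tag{5.3}$$

*Step 2: a maximum principle for the curvature.* Put $v_i=\tilde\omega_i^{-1/\alpha}$ and $T_i=(\nabla^2v_i)^\circ$, so that $E(\tilde\omega_i)=(n-2)T_i/v_i$. The equation for $v_i$ is $v_i\Delta v_i=\frac n2(|\nabla v_i|^2-\varepsilon_i)$. Differentiating it gives $\nabla\Delta v_i=nT_i\nabla\log v_i$. Hence
$$\Delta T_i=n\big(\nabla(T_i\nabla\log v_i)\big)^\circ. \tag{5.4}$$
Since $v_i\to1$ smoothly, $\Delta|T_i|^2\ge-o(1)|T_i|^2$ uniformly in $V$. As $V$ is bounded, $\sup_V|T_i|\le2\sup_{\partial V}|T_i|$ for large $i$. With (5.2) and (5.3), this gives
$$\sup_V|T_i|\le C(\varepsilon_i+t_i). \tag{5.5}$$

*Step 3: the contradiction.* By (5.3) and (5.5), $\kappa_i(y_i)\le C(1+t_i/\varepsilon_i)$. Therefore $t_i/\varepsilon_i\to\infty$.

Along a further subsequence, $z_i/t_i\to z$ in $C^2_{\rm loc}(\overline V\setminus\Gamma)$. The limit is harmonic in $V\setminus\Gamma$, vanishes on $\partial V$, and has $z(y)=1$. By (5.4) and (5.5), we may also assume that $T_i/t_i$ converges locally uniformly in $V$ to a bounded tensor $T$ with harmonic components.

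By (5.2) and (5.3), $2\nabla^2z=(n-2)T$ near $\partial V$. By analyticity this holds throughout $V\setminus\Gamma$, so $\nabla^2z$ is bounded there. Almost every line in a fixed direction misses $\Gamma$. Integrating along these lines from $\partial V$ shows that $z$ is bounded.

Since $\Gamma$ is polar, $z$ extends harmonically to $V$. Then $z\equiv0$, contradicting $z(y)=1$. ∎

## 6. Positive Yamabe invariant: constructions

We first show that any positive global supersolution can be approximated, on compact sets where it is a solution, by Loewner–Nirenberg solutions. The use of many small holes is modelled on the linear theory of Cioranescu and Murat [CM].

**Lemma 6.1.** *Let $\psi>0$ be smooth on $M$ with $f=F(\psi)\ge0$. Let $Q\subset D\setminus\operatorname{supp}f$ be compact. Then there are smooth domains $\Omega$ with $Q\subset\Omega\Subset D$ for which $\|u_\Omega-\psi\|_{C^2(Q)}$ is arbitrarily small.*

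*Proof.* *The holes.* For small $\ell$, let $\{x_k\}$ be a maximal $2\ell$-separated subset of $M$. Let $\beta_k\le C\ell^n$ be the integral of $f$ over the Voronoi cell of $x_k$, and discard the points with $\beta_k=0$. Define $r_k$ by
$$(n-2)|S^{n-1}|(2r_k)^\alpha=\beta_k,\qquad\text{so that}\qquad r_k\le C\ell^{n/\alpha}=o(\ell).$$
Let $O_\ell=M\setminus\bigcup_k\overline B_{r_k}(x_k)$. With $d_k=\operatorname{dist}(\cdot,x_k)$, put
$$U_k=\Big(\frac{2r_k}{d_k^2-r_k^2}\Big)^\alpha,\qquad \chi_k=\chi(d_k/\ell),\qquad Z=\sum_k\chi_kU_k .$$
Here $\chi$ is a fixed cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. The $\chi_k$ have disjoint supports.

As a radial function in Euclidean space, $U_k$ solves $\Delta U=c_nU^q$. Also $\Delta d_k=(n-1)/d_k+O(d_k)$ and $d_k|\nabla U_k|=2\alpha U_k(1+\frac{r_k}2U_k^{1/\alpha})$. Hence $|F(U_k)|\le C(U_k+U_k^{1+1/\alpha})$. On $\{\ell/2\le d_k\le\ell\}$ we have $U_k+\ell|\nabla U_k|\le C\beta_k\ell^{2-n}\le C\ell^2$. Therefore
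$$F(Z)=-f_\ell+R_\ell,\qquad f_\ell=\sum_k\big(2\langle\nabla\chi_k,\nabla U_k\rangle+U_k\Delta\chi_k\big),\qquad |R_\ell|\le C\big(Z+Z^{1+1/\alpha}\big).$$

The functions $f_\ell$ are uniformly bounded. The $k$-th term has $L^1$ norm $O(\beta_k)$ and integral $\int\langle\nabla\chi_k,\nabla U_k\rangle=(1+o(1))\beta_k$, uniformly in $k$. So $f_\ell\to f$ weak-$*$ in $L^\infty$.

For fixed $\tau>0$, the set $\{Z>\tau\}$ lies in $O(\ell^{-n})$ balls of radius $O(\ell^{n/(n-2)})$. Its volume therefore tends to zero.

*Barriers.* Fix $t>0$ with $t\ne1$. Then
$$t^{-1}F\big(t(Z+\psi)\big)=f-f_\ell+e,\qquad e=R_\ell+c_n\big[t^{q-1}(Z+\psi)^q-Z^q-\psi^q\big].$$
We have $1+1/\alpha<q$ and $\min\psi>0$. So there is $\tau>0$, independent of $\ell$, such that $e$ has the sign of $t-1$ wherever $Z\le\tau$ or $Z\ge1/\tau$.

Let $e^*=\min(e,0)$ if $t>1$ and $e^*=\max(e,0)$ if $t<1$, extended by zero into the holes. Each $e^*$ is Lipschitz on $M$. These functions are uniformly bounded and tend to zero in measure as $\ell\to0$. By compactness of $G:L^\infty\to C^0$,
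$$\xi_0=G(f_\ell-f-e^*)\to0\quad\text{uniformly.}$$

If $t>1$, put $\xi=\xi_0+\|\xi_0\|_\infty\ge0$. Since $a>0$,
$$t^{-1}F\big(t(Z+\psi+\xi)\big)\ge f-f_\ell+e+L\xi_0=e-e^*\ge0 .$$
If $t<1$, put $\xi=\xi_0-\|\xi_0\|_\infty\le0$; then both inequalities are reversed.

At $\partial O_\ell$, the ratio $t(Z+\psi+\xi)/u_{O_\ell}$ tends to $t$. By comparison, $t(Z+\psi+\xi)$ lies above $u_{O_\ell}$ if $t>1$ and below it if $t<1$. For small $\ell$, $Z$ vanishes on a fixed neighbourhood of $Q$. Letting $\ell\to0$ and then $t\to1$ shows that $u_{O_\ell}\to\psi$ uniformly on that neighbourhood, and hence in $C^2(Q)$.

*Removing $\Gamma$.* The set $O_\ell\cap D$ is connected. By (2.2) and $u_D\equiv0$, its maximal solution equals $u_{O_\ell}$. Take $\Omega$ to be a sufficiently large smooth domain compactly contained in $O_\ell\cap D$. ∎

The next lemma is a form of the Lax–Malgrange approximation theorem [Ma].

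**Lemma 6.2.** *Let $K\subsetneq M$ be compact, and let $O\subset M\setminus K$ be an open set meeting every component of $M\setminus K$. If $Lh=0$ near $K$, then $h$ is a $C^2(K)$-limit of functions $Gf$ with $f\in C_c^\infty(O)$.*

*Proof.* Let $T$ be a distribution supported in $K$ that annihilates all such $Gf$. Then $GT=0$ on $O$, and hence on $M\setminus K$ by unique continuation. Extend $h$ smoothly from a neighbourhood of $K$ to $M$. Then $\langle T,h\rangle=\langle GT,Lh\rangle=0$. Conclude by the Hahn–Banach theorem. ∎

Fix $\mu\in P(\Gamma)$ and let $w=G\mu$. There is a function $\zeta_\mu$ with
$$L\zeta_\mu=-c_nw^q\quad\text{on }M\setminus\operatorname{supp}\mu .$$
To construct it, let $K_j=\{\operatorname{dist}(\cdot,\operatorname{supp}\mu)\ge1/j\}$. Cutting off the right side and applying $G$ gives a solution $\zeta_j$ near $K_j$. By Lemma 6.2, we can successively correct $\zeta_{j+1}$ by some $Gf$, with $f\in C_c^\infty(M\setminus K_{j+1})$, so that $\|\zeta_{j+1}-\zeta_j\|_{C^2(K_j)}<2^{-j}$. Let $\zeta_\mu$ be the limit.

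Using $g_\mu$ as background in (2.4), the derivative of $E$ at $w$ is
$$E'(w)h=-2\big(\nabla^2_{g_\mu}(h/w)\big)^\circ. \tag{6.1}$$
Put $H_\mu=w^{-2/\alpha}|E'(w)\zeta_\mu|_g$. This is a continuous function on $D$.

If $M=S^n$ and $\mu=\delta_p$, then $g_\mu$ is Euclidean and $\Sigma_\mu=\{p\}$. In that case we choose $\zeta_\mu=\frac{c_n}{2n}|x|^2w$ in Euclidean coordinates, so that $H_\mu=0$.

**Proposition 6.3.** *Let $Y\supset\operatorname{supp}\mu$ be a compact set all of whose components meet $\operatorname{supp}\mu$. Let $y\in Y\cup\Sigma_\mu$, let $Q\subset D$ be compact, and let $\delta>0$. Put $Q_0=\{x\in Q:\operatorname{dist}(x,Y\cup\Sigma_\mu)\ge\delta\}$. Then there is a smooth domain $\Omega$ with $Q\subset\Omega\Subset D$ such that*
$$\kappa(u_\Omega)<H_\mu+1\ \text{ on }Q_0,\qquad \sup_{\Omega\cap B_\delta(y)}\kappa(u_\Omega)>1/\delta .$$

*Proof.* Let $K_0=\{\operatorname{dist}(\cdot,Y)\ge\delta\}$. We choose a point $y'\in D\cap B_\delta(y)$ and a function $h$ that is $L$-harmonic near $K=K_0\cup\{y'\}$.

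- *Case 1: $E(w)\not\equiv0$ on $D\cap B_\delta(y)$.* Choose $y'$ with $E(w)(y')\ne0$, and let $h=0$.
- *Case 2: $E(w)\equiv0$ on $D\cap B_\delta(y)$.* Then $y\in Y$, so any choice of $y'$ lies outside $K_0$. Let $h=0$ near $K_0$. Near $y'$, choose $h$ so that $w^{-2/\alpha}|E'(w)(\zeta_\mu+h)|>1/\delta$ at $y'$.

The choice in Case 2 is possible by (6.1). Indeed, $Lh=0$ means that $h/w$ is $g_\mu$-harmonic. The harmonic extension of $x_1x_2$ to a sufficiently small normal coordinate ball about $y'$ has nonzero trace-free Hessian at $y'$, and we may take a large multiple of it.

Each component of $M\setminus K_0$ contains a component of $Y$. Removing the point $y'$ disconnects nothing. So every component of $M\setminus K$ meets $\operatorname{supp}\mu$.

Next we smooth $w$. Let $\Phi$ be a smooth concave function with $\Phi(s)=s$ for $s\le N$, and constant for $s\ge2N$. Put
$$\bar w(x)=\int\Phi(G(x,z))\,d\mu(z).$$
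This function is smooth and positive on $M$. For large $N$ it equals $w$ near $K\cup Q$. Moreover,
$$L_x\Phi(G)=-\Phi''(G)|\nabla_xG|^2+a\big(\Phi(G)-G\Phi'(G)\big)\ge0,$$
with strict inequality near the diagonal. So $L\bar w\ge0$. The open set $O=\{L\bar w>0\}$ contains $\operatorname{supp}\mu$, and its closure misses $K\cup Q$.

The function $\zeta_\mu+h+c_nG(\bar w^q)$ is $L$-harmonic near $K$. By Lemma 6.2, there is $f_1\in C_c^\infty(O)$ such that
$$\zeta=G(f_1-c_n\bar w^q)$$
is as close as we like to $\zeta_\mu+h$ in $C^2(K)$. Fix $f_1$ so that $w^{-2/\alpha}|E'(w)\zeta|$ is less than $H_\mu+1$ on $Q_0$ and, in Case 2, greater than $1/\delta$ at $y'$.

By the implicit function theorem, for small $\varepsilon>0$ the equation
$$L\omega+c_n\varepsilon\omega^q=L\bar w+\varepsilon f_1$$
has a smooth positive solution $\omega_\varepsilon=\bar w+\varepsilon\zeta+o(\varepsilon)$ in $C^{2,1/2}(M)$. Put $\psi=\varepsilon^{\alpha/2}\omega_\varepsilon$. Since $f_1$ has compact support in $O$, for small $\varepsilon$ we have
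$$F(\psi)=\varepsilon^{\alpha/2}(L\bar w+\varepsilon f_1)\ge0,\qquad \operatorname{supp}F(\psi)\subset\overline O .$$

Now $\kappa(\psi)=\varepsilon^{-1}\omega_\varepsilon^{-2/\alpha}|E(\omega_\varepsilon)|$. On $Q_0$, and at $y'$ in Case 2, we have $E(w)=0$. There $\kappa(\psi)$ converges uniformly to $w^{-2/\alpha}|E'(w)\zeta|$ as $\varepsilon\to0$. In Case 1, $\kappa(\psi)(y')\to\infty$.

So for a fixed small $\varepsilon$, we have $\kappa(\psi)<H_\mu+1$ on $Q_0$ and $\kappa(\psi)(y')>1/\delta$. Apply Lemma 6.1 on $Q\cup\{y'\}$. ∎

### Completion of the proof of Theorem B

Let $B\supset\Gamma$ be closed. Suppose we are given triples $(\mu_i,Y_i,y_i)$ as in Proposition 6.3 such that $Y_i\cup\Sigma_{\mu_i}\subset B$ and $\sup_iH_{\mu_i}$ is locally bounded on $D$.

Set $\Omega_0=\emptyset$. Construct $\Omega_i$ inductively by Proposition 6.3, with $Q=\overline\Omega_{i-1}\cup\{d\ge1/i\}$ and $\delta=1/i$. This is an exhaustion. Its blow-up set lies in $B$ and contains every subsequential limit of $(y_i)$.

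**Part (3)(b).** Let $B=\Gamma\cup\Sigma_\mu\cup Y$. Take $\mu_i=\mu$ and $Y_i=Y\cup\operatorname{supp}\mu$. Let $(y_i)$ run through a countable dense subset of $Y\cup\Sigma_\mu$, repeating each point infinitely often. Then $Y\cup\Sigma_\mu\subset\mathcal B\subset B$. By (3)(a), also $\Gamma\subset\mathcal B$. So $\mathcal B=B$.

**Part (2), sets containing $\Gamma$.** Suppose every component of $B\supset\Gamma$ meets $\Gamma$. Let $(y_i)$ run through a countable dense subset of $B$ in the same way. Let $Y_i$ be the component of $B$ containing $y_i$. Choose $p_i\in Y_i\cap\Gamma$ and put $\mu_i=\delta_{p_i}$. Then $\Sigma_{\mu_i}=\{p_i\}$ and $H_{\mu_i}=0$, so $\mathcal B=B$.

**Part (2), the sets $\Gamma\setminus\{p\}$.** This extends examples in [HSW, §6]. Let $p$ be isolated in $\Gamma$, and choose a small $r$ with $\overline B_{2r}(p)\cap\Gamma=\{p\}$. The domains $N_i=S^n\setminus\overline B_{r/(2i)}(p)$ carry hyperbolic metrics. If $\Gamma=\{p\}$, they form an exhaustion with $\mathcal B=\emptyset$.

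Otherwise, exhaust $S^n\setminus(\Gamma\setminus\{p\})$ by smooth domains $O_j\supset\overline B_{2r}(p)$. By Lemma 2.1, $u_{O_j}\to0$ uniformly on $\overline B_{2r}(p)$.

Fix $i$. By (2.2), the ratio $\varphi_j=u_{N_i\cap O_j}/u_{N_i}$ tends to $1$ uniformly on $N_i\cap B_{2r}(p)$. In the hyperbolic metric of $N_i$ it satisfies $\Delta\varphi_j=c_n(\varphi_j^q-\varphi_j)$. Schauder estimates on hyperbolic balls of a fixed radius give $\kappa(u_{N_i\cap O_j})\to0$ uniformly on $N_i\cap B_r(p)$.

Choose an increasing sequence $j(i)$ for which this curvature is at most $1$. The exhaustion $N_i\cap O_{j(i)}$ has $p\notin\mathcal B$. By the necessity part, $\mathcal B=\Gamma\setminus\{p\}$. Theorem B is proved. ∎

**Example 6.4 (analyticity cannot be dropped).** Let $n\ge4$ be even. Let $\gamma_t$ be the $U(n/2)$-invariant Berger metrics on $S^{n-1}$, with $\gamma_0$ round. Choose $t\in C_c^\infty((1,2))$ that is small in $C^2$ and equal to a nonzero constant on some interval. The metric
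$$g=4(1+r^2)^{-2}\big(dr^2+r^2\gamma_{t(r)}\big)$$
is smooth on $M=\mathbb R^n\cup\{\infty\}$ and has positive scalar curvature. It is not locally conformally flat, because the product of a line with a non-round Berger sphere is not.

Take $\Gamma=\{\infty\}$ and $\mu=\delta_\infty$. On $\{r<1\}$ we have $g_\mu=h^{2/\alpha}|dx|^2$, where $h$ is harmonic. By symmetry $h$ is radial, and so it is constant. Thus $\Sigma_\mu$ misses $\{r<1\}$. By Theorem B(3)(b), $\Sigma_\mu$ is a blow-up set different from $M$.

## References

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[ACF] L. Andersson, P. Chruściel and H. Friedrich, On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations, *Comm. Math. Phys.* 149 (1992).

[AM] P. Aviles and R. McOwen, Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds, *Duke Math. J.* 56 (1988).

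[BEG] T. Bailey, M. Eastwood and A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, *Rocky Mountain J. Math.* 24 (1994).

[BaP] P. Baras and M. Pierre, Singularités éliminables pour des équations semi-linéaires, *Ann. Inst. Fourier* 34 (1984).

[Ba] R. Bartnik, The mass of an asymptotically flat manifold, *Comm. Pure Appl. Math.* 39 (1986), 661–693.

[BeP] A. Beardon and Ch. Pommerenke, The Poincaré metric of plane domains, *J. London Math. Soc.* 18 (1978).

[BHHSZ] Bi, Hao, He, Shi and Zhu, A proof for the Riemannian positive mass theorem up to dimension 19, arXiv:2603.02769.

[BW] S. Brendle and Y. Wang, A dimension descent scheme for the positive mass theorem in arbitrary dimension, arXiv:2604.08473.

[CM] D. Cioranescu and F. Murat, Un terme étrange venu d'ailleurs, *Collège de France Seminar* II, Pitman, 1982.

[Fr] J. Fraser, *Assouad Dimension and Fractal Geometry*, Cambridge University Press, 2020.

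[HS] Q. Han and W. Shen, On the negativity of Ricci curvatures of complete conformal metrics, *Peking Math. J.* 4 (2021), 83–117.

[HSW] Q. Han, W. Shen and Y. Wang, Blow-up sets of Ricci curvatures of complete conformal metrics, arXiv:2310.17361.

[La] D. Labutin, Wiener regularity for large solutions of nonlinear equations, *Ark. Mat.* 41 (2003).

[LP] J. Lee and T. Parker, The Yamabe problem, *Bull. Amer. Math. Soc.* 17 (1987).

[Le] J. Lewis, Uniformly fat sets, *Trans. Amer. Math. Soc.* 308 (1988).

[LN] C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in *Contributions to Analysis*, Academic Press, 1974.

[Ma] B. Malgrange, Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution, *Ann. Inst. Fourier* 6 (1956).

[MV] M. Marcus and L. Véron, Maximal solutions for $-\Delta u+u^q=0$ in open or finely open sets, arXiv:0810.1667.

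[MT] P. Miao and L.-F. Tam, Evaluation of the ADM mass and center of mass via the Ricci tensor, *Proc. Amer. Math. Soc.* 144 (2016), 753–761.

[SY] R. Schoen and S.-T. Yau, On the proof of the positive mass conjecture in general relativity, *Comm. Math. Phys.* 65 (1979).
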